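\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cmp}{\operatorname{cmp}}
\newcommand{\res}{\upharpoonright}
\newcommand{\sg}{\{\pm 1\}}

\begin{document}

\title{Suslin trees and bases for Aronszajn lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	We prove that if there is a Suslin tree, then there are $2^{\omega_1}$ many
	special Aronszajn lines, no two of which have isomorphic or anti-isomorphic
	uncountable suborders, and none of which contains a Countryman line or a minimal
	uncountable order.
	So Suslin's hypothesis follows from the existence of a basis of size less than
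	$2^{\omega_1}$ for the uncountable linear orders.
	It also follows from Shelah's conjecture for special Aronszajn lines, and from
	the coloring axiom for special Aronszajn trees.
\end{abstract}

\maketitle

\section{Introduction}

Shelah \cite{SHELAH} constructed a Countryman line and conjectured that, consistently,
every Aronszajn line contains one.
Moore \cite{MOORE} confirmed the conjecture by showing that under the proper forcing axiom
the Aronszajn lines have a two element basis and the uncountable linear orders have a five
element basis.
Martinez-Ranero \cite{MR} then proved from the same axiom that the Aronszajn lines are
well-quasi-ordered by embeddability.
Shelah's conjecture implies Suslin's hypothesis, because a Suslin line has no Countryman suborder.
For trees, however, Suslin objects can be set aside as exceptions without harming
the rest of the structure theory.
Abraham-Shelah \cite{AS} and Krueger \cite{KRUEGER} obtained models with a Suslin tree in which
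the normal Aronszajn trees without Suslin subtrees are, respectively, all special and
all club isomorphic.
Moreover, Baumgartner \cite{BAUM} showed under $\Diamond^+$ that a Suslin line can be minimal.

This leaves the problem of whether the basis theorem has a counterpart in which
Suslin's hypothesis fails.
Can there be a Suslin line together with a finite basis for the uncountable linear orders?
Can there be a Suslin line if every Aronszajn line contains a Countryman line or a Suslin line?
We show in \textsf{ZFC} that both answers are negative.
Any Suslin tree gives rise to $2^{\omega_1}$ many pairwise incompatible special Aronszajn lines,
none of which has a Countryman, Suslin, or minimal uncountable suborder
(Theorem \ref{main}).
Hence, if Suslin's hypothesis fails, then the least size of a basis for the Aronszajn lines
is $2^{\omega_1}$, which is the largest possible value.

As far as we know, the best lower bound previously available from an arbitrary Suslin tree was
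the obvious bound of three.
Earlier anti-basis results rely on guessing principles or on Suslin trees of a particular kind.
Shelah \cite{SHELAH} observed that $\Diamond$ yields $2^{\omega_1}$ many pairwise incompatible
Countryman lines.
The weak diamond $2^\omega < 2^{\omega_1}$ rules out a two element basis
(see \cite{AS}, \cite{BAUM}, and the recent account in \cite{KMM}).
Moore \cite{MOORECLUB} obtained an Aronszajn line with no Countryman suborder from a weak form
of club guessing.
None of these principles is a consequence of the existence of a Suslin tree
(see \cite{KRUEGER} and \cite{MY}).
Suslin lines which are $2$-entangled, and hence have many incompatible suborders, have been
produced by forcing \cite{KENT} and from $\Diamond$ \cite{CLN}.
We assume nothing about the Suslin tree or about cardinal arithmetic.

Our method is to build a special tree $T$ alongside the given Suslin tree $S$.
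At each limit level $\delta$, a compact space $X_\delta$ records the patterns of signs
which finitely many elements of $T_\delta$ may display just below $\delta$,
and each element of $S_\delta$ names a point of $X_\delta$.
A monotone map on an uncountable subset of $T$ determines a nonempty closed subset of $X_\delta$
for club many $\delta$.
On a prescribed stationary set $E$ every point of $X_\delta$ is named, up to sign, and
the Suslin property then implies that the closed set is all of $X_\delta$ for almost every
$\delta$ outside of $E$.
This makes $E$, modulo clubs, an invariant of all uncountable suborders of $T$.
Several ingredients are classical.
Extending finitely many nodes in parallel is in the style of Shelah's construction \cite{SHELAH},
the resulting simultaneous splitting is a form of Todorcevic's Lipschitz property \cite{LIP},
and stationary sets serve as invariants of linear orders in Baumgartner \cite{BAUMNEW}.

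The same trees have a second application, to the coloring axiom for trees of
Abraham-Shelah \cite{AS}.
We show that this axiom implies Suslin's hypothesis even when it is restricted to special trees.

\section{Preliminaries}

This section fixes our terminology and records two simple facts about trees.
General background on trees and linear orders can be found in \cite{TOD}.
By a limit ordinal we always mean a nonzero countable limit ordinal.

For a tree $T$, the height of $x \in T$ is $\h(x)$, level $\alpha$ is $T_\alpha$, and
for $\xi \le \h(x)$ the element of $T_\xi$ below or equal to $x$ is $x \res \xi$.
An \emph{Aronszajn tree} has height $\omega_1$, countable levels, and no uncountable chain.
It is \emph{Suslin} if its antichains are countable, and \emph{special} if it is a
countable union of antichains.
A tree of height $\omega_1$ is \emph{normal} if it has a root, each element has at least
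two immediate successors and has extensions on all higher levels, and elements of limit height
are determined by their predecessors.
If there is a Suslin tree, then there is a normal one.
In a normal tree, any element of height less than a limit ordinal $\delta$ has infinitely
many extensions on level $\delta$.

A \emph{sequence tree} is a set $T$ of functions from countable ordinals into
$\mathbb{Z} \setminus \{ 0 \}$ which is closed under initial segments, ordered by inclusion.
For incomparable $x, y \in T$, let $\Delta(x,y)$ be the least $\xi$ with $x(\xi) \ne y(\xi)$.
The \emph{meet} of $x$ and $y$ is $x \res \Delta(x,y)$.
We write $L(T)$ for the lexicographic ordering of $T$, in which $x$ precedes $y$ if either
$x \subsetneq y$, or $x$ and $y$ are incomparable and $x(\Delta(x,y)) < y(\Delta(x,y))$.
For distinct $x$ and $y$, let $\cmp(x,y)$ be $1$ if $x$ precedes $y$ and $-1$ otherwise.
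If $x$ and $y$ are incomparable, then $\cmp(x,y)$ does not change when they are replaced
by extensions.

An \emph{Aronszajn line} is an uncountable linear order containing no copy of $\omega_1$,
of its converse, or of an uncountable set of reals.
If a sequence tree $T$ is Aronszajn, then $L(T)$ is an Aronszajn line \cite[Section 5]{TOD}.
An Aronszajn line is \emph{special} if it embeds into a lexicographic ordering of a special
Aronszajn tree.
An uncountable linear order $L$ is \emph{Countryman} if $L^2$, ordered componentwise,
is a countable union of chains, and is \emph{minimal} if it embeds into each of its uncountable
suborders.
It is \emph{Suslin} if it is not separable and has no uncountable family of pairwise disjoint
nonempty open intervals.
A map between linear orders is \emph{monotone} if it is strictly increasing or
strictly decreasing.
Following \cite{KMM}, two linear orders are \emph{compatible} if there is a monotone map from
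an uncountable subset of one into the other.
A \emph{basis} for a class of uncountable linear orders is a subclass such that every member of
the class contains a copy of a member of the subclass.

For an uncountable subset $Z$ of an Aronszajn tree $T$, let $B(Z)$ be the set of elements
of $T$ which have uncountably many extensions in $Z$.

\begin{lemma} \label{wide}
	Let $Z$ be an uncountable subset of an Aronszajn tree $T$.
	Then $B(Z) \cap T_\alpha$ is infinite for all large enough $\alpha < \omega_1$.
\end{lemma}

\begin{proof}
	As the levels of $T$ are countable, $B(Z)$ is nonempty and each of its elements has
	extensions in $B(Z)$ on all higher levels.
	So the size of $B(Z) \cap T_\alpha$ is nondecreasing in $\alpha$.
	Since $T$ has no uncountable chain, each element of $B(Z)$ has two incomparable extensions
	in $B(Z)$.
	Hence, for every $n < \omega$ some level contains at least $n$ elements of $B(Z)$.
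\end{proof}

A subset $D$ of a tree $S$ is \emph{closed} if whenever $s \in S$ has limit height $\delta$ and
$s \res \xi \in D$ for cofinally many $\xi < \delta$, then $s \in D$.
The following standard fact is the only property of Suslin trees which we need.

\begin{lemma} \label{cone}
	Let $S$ be a normal Suslin tree and let $D \subseteq S$ be closed and uncountable.
	Then there are $c \in S$ and a club $C$ of limit ordinals greater than $\h(c)$ such that
	for all $\delta \in C$, every element of $S_\delta$ above $c$ is in $D$.
\end{lemma}

\begin{proof}
	Call a set \emph{dense} if every element of $S$ has an extension in it.
	A dense upwards closed set contains a maximal antichain of $S$, which is countable,
	and so it contains a level of $S$.
	As $D$ is uncountable, it follows that the set of elements with no extension in $D$
	is not dense.
	So fix $c$ such that every element above $c$ has an extension in $D$.

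	For $\xi < \omega_1$, consider the set of elements which are either incomparable with $c$
	or lie above a member of $D$ of height greater than $\xi$.
	It is dense and upwards closed, so it contains a level $S_{l(\xi)}$.
	Let $C$ be the club of limit ordinals greater than $\h(c)$ which are closed under $l$.
	If $\delta \in C$ and $s \in S_\delta$ is above $c$, then $s \res \xi \in D$ for cofinally
	many $\xi < \delta$, and therefore $s \in D$.
\end{proof}

For any set $I$, we give $\sg^I$ the product topology.
A set $X \subseteq \sg^I$ is \emph{symmetric} if $p \in X$ implies $-p \in X$.
For $J \subseteq I$, let $X \res J := \{ p \res J : p \in X \}$.

\section{Building a Signed Tree}

Throughout this section, $S$ is a normal Suslin tree and $E$ is a set of limit ordinals.
We describe the structure from which our lines are obtained, and then construct it.

\begin{definition} \label{signed}
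	A \emph{signed tree of type $E$} is a normal special Aronszajn sequence tree $T$,
	together with functions $p_s : T_\alpha \to \sg$ for $\alpha < \omega_1$ and
	$s \in S_\alpha$, which has the following properties.
	Here $X_\alpha$ denotes the closure of $\{ \pm p_s : s \in S_\alpha \}$ in $\sg^{T_\alpha}$.
	\begin{enumerate}
		\item If $x^\frown a$ and $x^\frown b$ are distinct elements of $T$, then $|a| \ne |b|$.
		\item If $\delta$ is a limit ordinal, $F \subseteq T_\delta$ is finite, and
		$s \in S_\delta$, then for all large enough $\xi < \delta$:
		\begin{enumerate}
			\item $|x(\xi)|$ is the same for all $x \in F$;
			\item $\langle \sgn x(\xi) : x \in F \rangle \in X_\delta \res F$;
			\item $\langle p(x \res \xi) : x \in F \rangle \in X_\delta \res F$
			for all $p \in X_\xi$;
			\item $p_{s \res \xi}(x \res \xi) = p_s(x)$ for all $x \in F$.
		\end{enumerate}
		\item If $\delta \in E$, then $X_\delta = \{ \pm p_s : s \in S_\delta \}$.
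		\item If $\delta$ is a limit ordinal not in $E$, then:
		\begin{enumerate}
			\item for each $c \in S$ of height less than $\delta$, the set
			$\{ p_s : s \in S_\delta, \ c <_S s \}$ is dense in $X_\delta$;
			\item $X_\delta \res B$ is uncountable for every infinite $B \subseteq T_\delta$;
			\item for all distinct $x, y \in T_\delta$ there are $p, q \in X_\delta$ with
			$p(x) = p(y)$ and $q(x) \ne q(y)$.
		\end{enumerate}
	\end{enumerate}
\end{definition}

Each $X_\alpha$ is compact and symmetric, and $X_\delta$ is countable for $\delta \in E$.
To build level $\delta$, we first choose the space $X_\delta$ abstractly and then find branches
which conform to it.
The finite projections of this space will have the following form.

\begin{definition}
	Let $J$ be a nonempty finite set.
	A set $P \subseteq \sg^J$ is \emph{admissible} if it is nonempty and symmetric, and
	for all distinct $i, j \in J$ there are $p, q \in P$ with $p(i) = p(j)$ and $q(i) \ne q(j)$.
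\end{definition}

\begin{lemma} \label{space}
	Let $\delta$ be a limit ordinal and let $I$ be the disjoint union of nonempty finite sets
	$I_k$, for $k < \omega$.
	For each $k$, let $P_k \subseteq \sg^{I_k}$ be admissible and let $g_k$ be a finite partial
	function from $S_\delta$ into $P_k$.
	Define
	$$
	\Pi := \{ q \in \sg^I : q \res I_k \in P_k \ \text{for all} \ k < \omega \}.
	$$
	Then there are $q_s \in \Pi$, for $s \in S_\delta$, such that the following statements hold,
	where $X$ is the closure of $\{ \pm q_s : s \in S_\delta \}$:
	\begin{enumerate}
		\item $q_s \res I_k = g_k(s)$ whenever $s \in \dom(g_k)$;
		\item $X \res J$ is admissible for every nonempty finite $J \subseteq I$;
		\item if $\delta \in E$, then $X = \{ \pm q_s : s \in S_\delta \}$;
		\item if $\delta \notin E$, then $X = \Pi$, and for each $c \in S$ of height less than
		$\delta$ the set $\{ q_s : s \in S_\delta, \ c <_S s \}$ is dense in $X$.
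	\end{enumerate}
\end{lemma}

\begin{proof}
	Note that $\Pi$ is closed and symmetric, so in either case we will have $X \subseteq \Pi$.

	Case 1: $\delta \notin E$.
	There are countably many pairs $(c,\vec r)$ such that $c \in S$ has height less than $\delta$
	and $\vec r = (r_0,\ldots,r_{n-1}) \in P_0 \times \cdots \times P_{n-1}$ for some $n$.
	Assign to each such pair an element $s \in S_\delta$ which is above $c$ and is not in
	$\dom(g_0) \cup \cdots \cup \dom(g_{n-1})$, using different elements for different pairs,
	and let $q_s \res I_k := r_k$ for $k < n$.
	Let $q_s \res I_k := g_k(s)$ whenever $s \in \dom(g_k)$.
	For all remaining $s$ and $k$, let $q_s \res I_k$ be any member of $P_k$.
	Then (1) and (4) hold.
	For (2), two indices in the same $I_k$ are handled by the admissibility of $P_k$.
	Two indices in different sets $I_j$ and $I_k$ are handled by the fact that $\Pi$ is closed
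	under changing all signs on $I_k$.

	Case 2: $\delta \in E$.
	Fix $s^* \in S_\delta$.
	For each $k$, let $d_k := g_k(s^*)$ if this is defined, and otherwise let $d_k$ be any member
	of $P_k$.
	By recursion on $k$, choose a finite set $H_k \subseteq S_\delta$ disjoint from
	$$
	\{ s^* \} \cup \bigcup_{j \le k} \dom(g_j) \cup \bigcup_{j < k} H_j
	$$
	together with a bijection $e_k : H_k \to P_k$.
	Define $q_s \res I_k$ to be $g_k(s)$ if $s \in \dom(g_k)$, $e_k(s)$ if $s \in H_k$, and
	$d_k$ otherwise.
	So (1) holds.

	For each $k$, we have $q_s \res I_k = d_k = q_{s^*} \res I_k$ for all but finitely many $s$.
	Thus, every neighborhood of $q_{s^*}$ contains $q_s$ for all but finitely many $s$.
	So $\{ q_s : s \in S_\delta \}$ is compact, which gives (3).
	As $s$ ranges over $H_k$, $q_s \res I_k$ ranges over all of $P_k$, while
	$q_s \res I_j = d_j$ for all $j < k$.
	Since $P_k$ is admissible, and in particular symmetric, (2) follows.
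\end{proof}

\begin{thm} \label{exists}
	There exists a signed tree of type $E$.
\end{thm}

\begin{proof}
	By recursion on $\beta < \omega_1$, we define a countable set $T_\beta$ and the functions
	$p_s$ for $s \in S_\beta$, maintaining properties (1)--(4) of Definition \ref{signed}.
	At the same time we define $f : T \to \mathbb{Q}$ so that $x \subsetneq y$ implies
	$f(x) < f(y)$.

	A \emph{$\beta$-request} is a tuple $(\alpha,F,P,g,m)$ such that:
	\begin{itemize}
		\item $\alpha < \beta$, $m < \omega$, and $F$ is a nonempty finite subset of $T_\alpha$;
		\item $P \subseteq \sg^F$ is admissible;
		\item $g$ is a finite partial function from $S_\beta$ into $P$, and the map
		$s \mapsto s \res \alpha$ is injective on $\dom(g)$.
	\end{itemize}
	For $\beta > 0$ the set of $\beta$-requests is countably infinite, and it depends only on the
	levels of $T$ below $\beta$.
	If $\alpha < \gamma < \beta$, let $g^\gamma$ be the function which maps $s \res \gamma$ to
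	$g(s)$ for each $s \in \dom(g)$.
	Then $(\alpha,F,P,g^\gamma,m)$ is a $\gamma$-request.

	A \emph{solution} of the $\beta$-request $(\alpha,F,P,g,m)$ is a family
	$\langle y_x : x \in F \rangle$ of elements of $T_\beta$, with $x \subseteq y_x$, such that:
	\begin{enumerate}
		\item[(A)] for $\alpha \le \xi < \beta$, $|y_x(\xi)|$ does not depend on $x$, and
		$\langle \sgn y_x(\xi) : x \in F \rangle \in P$;
		\item[(B)] for $\alpha < \zeta \le \beta$ and $t \in S_\zeta$,
		$\langle p_t(y_x \res \zeta) : x \in F \rangle \in P$;
		\item[(C)] for $\alpha < \zeta \le \beta$ and $s \in \dom(g)$,
		$\langle p_{s \res \zeta}(y_x \res \zeta) : x \in F \rangle = g(s)$;
		\item[(D)] for $x \in F$, $|y_x(\alpha)| > m$ and $f(y_x) < f(x) + 2^{-m}$.
	\end{enumerate}

	\medskip

	\noindent \textbf{Inductive Hypothesis on $\beta$}: Every $\beta$-request has a solution.

	\medskip

	Let $T_0 := \{ \emptyset \}$, $f(\emptyset) := 0$, and $p_s(\emptyset) := 1$ for the
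	root $s$ of $S$.

	Suppose that $\beta = \gamma + 1$.
	Assign to each $\beta$-request $(\alpha,F,P,g,m)$ an integer $r > m$, using different integers
	for different requests.
	Consider one request.
	If $\alpha < \gamma$, let $\langle z_x : x \in F \rangle$ be a solution of the
	$\gamma$-request $(\alpha,F,P,g^\gamma,m)$, and if $\alpha = \gamma$, let $z_x := x$.
	Pick $q \in P$ and define
	$$
	y_x := z_x{}^\frown (q(x) \cdot r).
	$$
	For $s \in S_\beta$, let $p_s(y_x) := g(s)(x)$ if $s \in \dom(g)$, and $p_s(y_x) := q(x)$
	otherwise.
	Let $f(y_x)$ be a rational strictly between $f(z_x)$ and $f(x) + 2^{-m}$.
	Define $T_\beta$ to be the set of all sequences $y_x$ obtained in this way.
	Each of them determines both the request and the element $x$ from which it came, so the
	definitions do not conflict and Definition \ref{signed}(1) is maintained.
	Clearly $\langle y_x : x \in F \rangle$ is a solution.

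	Now suppose that $\beta = \delta$ is a limit ordinal.
	List the $\delta$-requests as $(\alpha_k,F_k,P_k,g_k,m_k)$, for $k < \omega$.
	Let $I_k := \{ k \} \times F_k$, and identify $\sg^{F_k}$ with $\sg^{I_k}$.
	Let $I$, $\Pi$, $X$, and $\langle q_s : s \in S_\delta \rangle$ be as in Lemma \ref{space},
	and let $J_k := I_0 \cup \cdots \cup I_k$.
	Write $S_\delta$ as an increasing union of finite sets $W_k$ with $\dom(g_k) \subseteq W_k$.
	By the normality of $S$, we can choose an increasing sequence
	$\langle \delta_k : k < \omega \rangle$ cofinal in $\delta$ such that $\alpha_k < \delta_k$
	and $s \mapsto s \res \delta_k$ is injective on $W_k$.

	By recursion on $k$, we define pairwise distinct elements $y^k_i \in T_{\delta_k}$,
	for $i \in J_k$.
	When an index $i$ first appears we also choose a rational $b_i$, and we maintain
	$f(y^k_i) < b_i$.
	Stage $k$ has two steps.

	Step 1: extending the old elements (this step is omitted if $k = 0$).
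	Identify the set $F := \{ y^{k-1}_i : i \in J_{k-1} \}$ with $J_{k-1}$.
	Define $g(s \res \delta_k) := q_s \res J_{k-1}$ for $s \in W_{k-1}$.
	Choose $m$ so that $f(y^{k-1}_i) + 2^{-m} < b_i$ for all $i \in J_{k-1}$.
	By Lemma \ref{space}(2), the tuple $(\delta_{k-1},F,X \res J_{k-1},g,m)$ is a
	$\delta_k$-request.
	Let $\langle y^k_i : i \in J_{k-1} \rangle$ be a solution of it.

	Step 2: adding the new elements.
	Choose $m' \ge m_k$ which is at least $|y^k_i(\alpha_k)|$ for each element $y^k_i$ defined in
	Step 1.
	Let $\langle y^k_{(k,x)} : x \in F_k \rangle$ be a solution of the $\delta_k$-request
	$(\alpha_k,F_k,P_k,g_k^{\delta_k},m')$.
	The new elements differ from each other since they extend different members of $F_k$, and by
	(D) they differ from the old ones at $\alpha_k$.
	For $i = (k,x)$, choose a rational $b_i$ with $f(y^k_i) < b_i < f(x) + 2^{-m_k}$.

	After all stages are complete, let $y_i$ be the union of the sequences $y^k_i$.
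	The map $i \mapsto y_i$ is injective on $I$.
	Define
	$$
	T_\delta := \{ y_i : i \in I \}, \qquad f(y_i) := b_i, \qquad p_s(y_i) := q_s(i).
	$$
	Then $f$ is still strictly increasing, and identifying $I$ with $T_\delta$ we have
	$X_\delta = X$.

	Let us check that $\langle y_{(k,x)} : x \in F_k \rangle$ solves the $k$-th request.
	Step 2 of stage $k$ and the choice of the $b_i$'s give (D), and Step 2 also gives (A)--(C) for
	$\xi < \delta_k$ and $\zeta \le \delta_k$.
	For each $l \ge k$, Step 1 of stage $l+1$ gives (A)--(C) for
	$\delta_l \le \xi < \delta_{l+1}$ and $\delta_l < \zeta \le \delta_{l+1}$.
	Here we use that $X \res I_k \subseteq P_k$, that $\dom(g_k) \subseteq W_l$, and that
	$q_s \res I_k = g_k(s)$ for $s \in \dom(g_k)$.
	Finally, (B) and (C) hold for $\zeta = \delta$ by the choice of the $q_s$'s.

	To verify Definition \ref{signed}(2) for $F$ and $s$, choose $k$ such that
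	$F \subseteq \{ y_i : i \in J_k \}$ and $s \in W_k$, and let $\delta_k < \xi < \delta$.
	Statements (a), (b), and (d) follow from (A) and (C) in Step 1 of the stages after $k$.
	Similarly, (B) gives (c) when $p = p_t$ for some $t \in S_\xi$.
	This suffices, because $X_\delta$ is symmetric and on any given finite set each member of
	$X_\xi$ agrees with some $\pm p_t$.

	Properties (3), (4a), and (4c) of Definition \ref{signed} are immediate from
	Lemma \ref{space}.
	For (4b), note that an infinite subset of $I$ meets infinitely many of the sets $I_k$, and
	the signs of a member of $\Pi$ can be changed on each of these sets independently.
	This completes the recursion.

	The function $f$ shows that $T$ is a countable union of antichains.
	For $x \in T_\alpha$, the solutions of the requests
	$(\alpha,\{ x \},\sg^{\{ x \}},\emptyset,m)$ show that $x$ has extensions on all higher levels
	and has infinitely many immediate successors.
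	So $T$ is a normal special Aronszajn tree.
\end{proof}

\section{Anti-Basis Results}

We now analyze monotone maps between the lexicographic orderings of signed trees, and use this
analysis to prove the results described in the introduction.
All signed trees below are taken with respect to one normal Suslin tree $S$.
We begin by computing the order between two tuples which move in parallel.

\begin{lemma} \label{split}
	Let $T$ be a signed tree and let $\gamma < \alpha \le \beta < \omega_1$.
	Suppose that $x_0,\ldots,x_{n-1} \in T_\alpha$ and $y_0,\ldots,y_{n-1} \in T_\beta$, with
	repetitions allowed, satisfy:
	\begin{enumerate}
		\item $x_i \res \gamma = y_i \res \gamma$ for all $i < n$;
		\item for $\gamma \le \xi < \alpha$, neither $|x_i(\xi)|$ nor $|y_i(\xi)|$ depends on $i$;
		\item $x_0$ and $y_0$ are incomparable.
	\end{enumerate}
	Let $\Delta := \Delta(x_0,y_0)$.
	Then $\gamma \le \Delta < \alpha$, and for all $i < n$, $x_i$ and $y_i$ are incomparable
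	and $\Delta(x_i,y_i) = \Delta$.
	Moreover, $\langle \cmp(x_i,y_i) : i < n \rangle$ is equal to
	$\langle \sgn y_i(\Delta) : i < n \rangle$ or to $\langle -\sgn x_i(\Delta) : i < n \rangle$.
\end{lemma}

\begin{proof}
	It is clear that $\gamma \le \Delta < \alpha$.
	For $\gamma \le \xi < \Delta$ we have
	$|x_i(\xi)| = |x_0(\xi)| = |y_0(\xi)| = |y_i(\xi)|$.
	By Definition \ref{signed}(1) and induction on $\xi$, it follows that
	$x_i \res \Delta = y_i \res \Delta$.
	By the same property, $a := |x_0(\Delta)|$ and $b := |y_0(\Delta)|$ are different.
	For every $i$, $|x_i(\Delta)| = a$ and $|y_i(\Delta)| = b$, so $\Delta(x_i,y_i) = \Delta$.
	If $a < b$, then $x_i(\Delta) < y_i(\Delta)$ iff $y_i(\Delta)$ is positive.
	If $b < a$, then $x_i(\Delta) < y_i(\Delta)$ iff $x_i(\Delta)$ is negative.
\end{proof}

The next lemma is where the Suslin property enters.

\begin{lemma} \label{spread}
	Let $T$ be a signed tree whose type $E$ is stationary.
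	For each limit ordinal $\delta$, let $\Lambda_\delta$ be a closed symmetric subset
	of $X_\delta$.
	Assume that:
	\begin{enumerate}
		\item $\Lambda_\delta$ is nonempty for club many $\delta$;
		\item the set $D$ of all $s \in S$ of limit height such that
		$p_s \in \Lambda_{\h(s)}$ is closed.
	\end{enumerate}
	Then there is a club $C$ of limit ordinals such that $\Lambda_\delta = X_\delta$ for all
	$\delta \in C \setminus E$.
\end{lemma}

\begin{proof}
	If $\delta \in E$ and $\Lambda_\delta$ is nonempty, then by Definition \ref{signed}(3) and
	symmetry, $D$ meets $S_\delta$.
	So $D$ is uncountable.
	Let $c$ and $C$ be as in Lemma \ref{cone}.
	For $\delta \in C \setminus E$, the closed set $\Lambda_\delta$ contains $p_s$ for every
	$s \in S_\delta$ above $c$.
	By Definition \ref{signed}(4a), it is equal to $X_\delta$.
\end{proof}

Suppose that $T$ and $T'$ are signed trees, $Z \subseteq T$ is uncountable, and $h : Z \to T'$ is
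monotone with respect to $L(T)$ and $L(T')$.
We write $X'_\alpha$ for the spaces associated with $T'$.
Let $\eta := 1$ if $h$ is increasing and $\eta := -1$ if $h$ is decreasing.
Define $A_\alpha$ to be the set of pairs $(u,v) \in T_\alpha \times T'_\alpha$ such that for
uncountably many $z \in Z$, $u \subseteq z$ and $v \subseteq h(z)$.
The following facts are immediate, the second because $h$ is injective and the levels of $T'$
are countable.
\begin{itemize}
	\item If $(u,v) \in A_\alpha$ and $\xi < \alpha$, then $(u \res \xi,v \res \xi) \in A_\xi$.
	\item The projection of $A_\alpha$ to the first coordinate is $B(Z) \cap T_\alpha$.
	\item If $(u,v) \in A_\alpha$, $(\bar u,\bar v) \in A_\beta$, $u$ and $\bar u$ are
	incomparable, and $v$ and $\bar v$ are incomparable, then
	$\cmp(v,\bar v) = \eta \cdot \cmp(u,\bar u)$.
\end{itemize}
Say that a pair $(p,p') \in X_\alpha \times X'_\alpha$ \emph{fits} $(u,v) \in A_\alpha$ if
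$p'(v) = \eta \cdot p(u)$, and that it \emph{fits $h$} if it fits every member of $A_\alpha$.

\begin{proposition} \label{fit}
	Let $T$, $T'$, and $h$ be as above, and assume that the type $E$ of $T$ is stationary.
	Then there is a club $C$ of limit ordinals such that for all $\delta \in C \setminus E$
	and $p \in X_\delta$:
	\begin{enumerate}
		\item there is $p' \in X'_\delta$ such that $(p,p')$ fits $h$;
		\item if $T$ and $T'$ are the same signed tree, then $(p,p)$ fits $h$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	We treat the two statements together.
	For (1) let $Y_\delta := X_\delta \times X'_\delta$, and for (2) let
	$Y_\delta := \{ (p,p) : p \in X_\delta \}$.
	Define $\Lambda_\delta$ to be the set of $p \in X_\delta$ such that some pair
	$(p,p') \in Y_\delta$ fits $h$.
	This set is symmetric, and it is closed since it is a projection of a compact set.
	It suffices to verify the two assumptions of Lemma \ref{spread}.

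	Suppose for a contradiction that $\Lambda_\delta$ is empty for stationarily many limit
	ordinals $\delta$.
	For each such $\delta$, by compactness there are $n_\delta \ge 1$ and pairs
	$(u^\delta_i,v^\delta_i) \in A_\delta$, for $i < n_\delta$, such that no member of $Y_\delta$
	fits all of them.
	In other words, the set
	$$
	Q_\delta := \{ ( \langle p(u^\delta_i) : i < n_\delta \rangle,
	\langle p'(v^\delta_i) : i < n_\delta \rangle ) : (p,p') \in Y_\delta \}
	$$
	contains no pair of the form $(\sigma,\eta \sigma)$.
	Choose $\gamma_\delta < \delta$ such that whenever $\gamma_\delta \le \xi < \delta$,
	statements (2a) and (2b) of Definition \ref{signed} hold for
	$\{ u^\delta_i : i < n_\delta \}$ in $T$ and for $\{ v^\delta_i : i < n_\delta \}$ in $T'$.
	When proving (2), require them to hold for the union of these two sets.

	Fix partitions of $T$ and $T'$ into countably many antichains.
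	By pressing down, $\gamma_\delta$ has a constant value $\gamma$ on a stationary set.
	Since the levels of the trees are countable, we can find $\delta < \epsilon$ in that set
	such that:
	\begin{itemize}
		\item $n_\delta = n_\epsilon =: n$ and $Q_\delta = Q_\epsilon =: Q$;
		\item $u^\delta_i \res \gamma = u^\epsilon_i \res \gamma$ and
		$v^\delta_i \res \gamma = v^\epsilon_i \res \gamma$ for all $i < n$;
		\item $u^\delta_0$ and $u^\epsilon_0$ belong to the same antichain, as do
		$v^\delta_0$ and $v^\epsilon_0$.
	\end{itemize}
	Then Lemma \ref{split} applies to the two tuples of $u$'s and to the two tuples of $v$'s.
	In particular, for each $i < n$, $u^\delta_i$ is incomparable with $u^\epsilon_i$ and
	$v^\delta_i$ is incomparable with $v^\epsilon_i$.
	Therefore, the sequences
	$$
	\sigma := \langle \cmp(u^\delta_i,u^\epsilon_i) : i < n \rangle, \qquad
	\tau := \langle \cmp(v^\delta_i,v^\epsilon_i) : i < n \rangle
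	$$
	satisfy $\tau = \eta \sigma$.

	We get a contradiction by showing that $(\sigma,\tau) \in Q$.
	In the case of (1), $Q$ is the product of its two projections, and these are symmetric.
	By Lemma \ref{split}, $\sigma$ or $-\sigma$ is the sequence of signs of one of the two tuples
	of $u$'s at an ordinal in the interval $[\gamma,\delta)$.
	By Definition \ref{signed}(2b), $\sigma$ is in the first projection of $Q$.
	Likewise, $\tau$ is in the second.
	In the case of (2), apply Lemma \ref{split} to the tuples of length $2n$ which list the $u$'s
	followed by the $v$'s.
	Then $(\sigma,\tau)$ or $(-\sigma,-\tau)$ is the sequence of signs of one of these tuples at
	an ordinal in $[\gamma,\delta)$, and again $(\sigma,\tau) \in Q$ by
	Definition \ref{signed}(2b).
	So the first assumption of Lemma \ref{spread} holds.

	For the second assumption, let $s \in S$ have limit height $\delta$, and suppose that
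	$p_{s \res \xi} \in \Lambda_\xi$ for cofinally many limit ordinals $\xi < \delta$.
	We show that $p_s \in \Lambda_\delta$.
	By compactness, it is enough to find, for any finitely many pairs $(u_i,v_i) \in A_\delta$,
	some $p'$ such that $(p_s,p')$ is in $Y_\delta$ and fits these pairs.
	Choose such a $\xi$ large enough that Definition \ref{signed}(2) applies to $s$ and the
	$u_i$'s in $T$, and to $s$ and the $v_i$'s in $T'$.
	Fix $q$ such that $(p_{s \res \xi},q)$ is in $Y_\xi$ and fits $h$.
	By (2d), for every $i$,
	$$
	q(v_i \res \xi) = \eta \cdot p_{s \res \xi}(u_i \res \xi) = \eta \cdot p_s(u_i).
	$$
	In the case of (1), property (2c) gives $p' \in X'_\delta$ with $p'(v_i) = q(v_i \res \xi)$
	for every $i$, as required.
	In the case of (2) we have $q = p_{s \res \xi}$, so $q(v_i \res \xi) = p_s(v_i)$ by (2d),
	and $p' := p_s$ works.
\end{proof}

\begin{proposition} \label{far}
	Let $T$ and $T'$ be signed trees of types $E$ and $E'$.
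	If $E$ and $E' \setminus E$ are stationary, then $L(T)$ and $L(T')$ are incompatible.
\end{proposition}

\begin{proof}
	Otherwise there is a monotone map $h$ from an uncountable set $Z \subseteq T$ into $T'$.
	Let $C$ be as in Proposition \ref{fit}.
	By Lemma \ref{wide}, we can choose $\delta \in C \cap (E' \setminus E)$ such that
	$B := B(Z) \cap T_\delta$ is infinite.
	For every $p \in X_\delta$ there is $p' \in X'_\delta$ such that $(p,p')$ fits $h$.
	Since $B$ is the first projection of $A_\delta$, the point $p'$ determines $p \res B$.
	As $\delta \in E'$, the set $X'_\delta$ is countable, and hence so is $X_\delta \res B$.
	But $\delta \notin E$, so this contradicts Definition \ref{signed}(4b).
\end{proof}

\begin{proposition} \label{rigid}
	Let $T$ be a signed tree whose type $E$ is stationary and costationary.
	Then every uncountable suborder $Z$ of $L(T)$ has uncountably many pairwise incompatible
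	uncountable suborders, and $Z$ is not minimal, Countryman, or Suslin.
\end{proposition}

\begin{proof}
	The set $B(Z)$ is uncountable and $T$ is special, so fix an uncountable antichain
	$W \subseteq B(Z)$.
	For $w \in W$, let $Z_w := \{ z \in Z : w \subseteq z \}$.
	Suppose that $w$ and $w'$ are distinct members of $W$ and $h$ is a monotone map from an
	uncountable subset of $Z_w$ into $Z_{w'}$.
	Apply Proposition \ref{fit} with $T' = T$, and choose $\delta \in C \setminus E$ above the
	heights of $w$ and $w'$.
	Pick $(u,v) \in A_\delta$.
	Then $w \subseteq u$ and $w' \subseteq v$, so $u \ne v$.
	But $p(v) = \eta \cdot p(u)$ for every $p \in X_\delta$, contradicting
	Definition \ref{signed}(4c).
	So the orders $Z_w$ are pairwise incompatible.

	Fix distinct $w, w' \in W$.
	An embedding of $Z$ into $Z_{w'}$ would restrict to a monotone map on $Z_w$, so $Z$ is
	not minimal.
	If $Z$ were Countryman, then the graph of a bijection from $Z_w$ onto $Z_{w'}$ would contain
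	an uncountable chain of $Z^2$, and this chain would be a strictly increasing map.
	Finally, the sets $Z_w$ are pairwise disjoint infinite convex subsets of $Z$, so $Z$ is
	not Suslin.
\end{proof}

We are ready for the main theorem.

\begin{thm} \label{main}
	Suppose that there is a Suslin tree.
	Then there is a family of $2^{\omega_1}$ many pairwise incompatible special Aronszajn lines,
	none of which contains a Countryman line, a Suslin line, or a minimal uncountable order.
\end{thm}

\begin{proof}
	Fix a normal Suslin tree $S$ and pairwise disjoint stationary sets of limit ordinals
	$E_\nu$, for $\nu < \omega_1$.
	For each nonempty $K \subseteq \omega_1 \setminus \{ 0 \}$, the set
	$E^K := \bigcup \{ E_\nu : \nu \in K \}$ is stationary and costationary.
	By Theorem \ref{exists}, let $T^K$ be a signed tree of type $E^K$.
	If $K \ne K'$, then one of $E^{K'} \setminus E^K$ and $E^K \setminus E^{K'}$ is stationary.
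	By Propositions \ref{far} and \ref{rigid}, the lines $L(T^K)$ are as required.
\end{proof}

No uncountable linear order embeds into two different members of this family, and there are only
$2^{\omega_1}$ many order types of size $\omega_1$.
So if there is a Suslin tree, then the least size of a basis for the Aronszajn lines, or for the
uncountable linear orders, is exactly $2^{\omega_1}$.
We list the consequences of the theorem in contrapositive form.

\begin{corollary}
	Each of the following statements implies Suslin's hypothesis:
	\begin{enumerate}
		\item the uncountable linear orders, the Aronszajn lines, or the special Aronszajn lines
		have a basis of size less than $2^{\omega_1}$;
		\item the special Aronszajn lines are well-quasi-ordered by embeddability;
		\item any two special Aronszajn lines are compatible;
		\item every special Aronszajn line contains a minimal uncountable order;
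		\item every special Aronszajn line contains a Countryman line;
		\item every Aronszajn line contains a Countryman line or a Suslin line.
	\end{enumerate}
	In particular, statement (6) is equivalent to Shelah's conjecture.
\end{corollary}

Our second application concerns colorings.
The \emph{coloring axiom} for an Aronszajn tree $T$ states that for every $K \subseteq T$, there is
an uncountable antichain $Z \subseteq T$ such that the meets of distinct members of $Z$ are either
all in $K$ or all outside of $K$ (see \cite{AS} and \cite{MOORE}).

\begin{thm}
	Suppose that there is a Suslin tree.
	Then the coloring axiom fails for some normal special Aronszajn tree.
\end{thm}

\begin{proof}
	Let $T$ be a signed tree whose type $E$ is stationary and costationary.
	Choose $s_\alpha \in S_\alpha$ for each $\alpha < \omega_1$, and let $K$ be the set of
	$x \in T$ such that $p_{s_{\h(x)}}(x) = 1$.
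	Suppose for a contradiction that $Z$ is an uncountable antichain whose meets are all in $K$ or
	all outside of $K$.
	Let $\Lambda_\delta$ be the set of $p \in X_\delta$ which are constant on
	$B(Z) \cap T_\delta$.
	This set is closed and symmetric.
	Since $B(Z)$ is downwards closed, the second assumption of Lemma \ref{spread} follows from
	Definition \ref{signed}(2d).

	Assume that $\Lambda_\delta$ is empty for stationarily many limit ordinals $\delta$.
	For each such $\delta$, by compactness fix finitely many elements
	$u^\delta_i \in B(Z) \cap T_\delta$ on which no member of $X_\delta$ is constant.
	Fix $\gamma_\delta < \delta$ such that (2a) and (2c) of Definition \ref{signed} hold for these
	elements whenever $\gamma_\delta \le \xi < \delta$.
	Pressing down as in Proposition \ref{fit}, find $\delta < \epsilon$ with
	$\gamma_\delta = \gamma_\epsilon$ such that Lemma \ref{split} applies to the corresponding
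	tuples.
	So there is $\Delta$ with $\gamma_\delta \le \Delta < \delta$ such that
	$\Delta(u^\delta_i,u^\epsilon_i) = \Delta$ for all $i$.
	Each $u^\delta_i \res \Delta$ is then the meet of two members of $Z$.
	Hence, $p_{s_\Delta}(u^\delta_i \res \Delta)$ does not depend on $i$.
	By (2c), some member of $X_\delta$ is constant on the $u^\delta_i$'s, contrary to their choice.

	So both assumptions of Lemma \ref{spread} hold.
	By that lemma and Lemma \ref{wide}, there is a limit ordinal $\delta \notin E$ such that
	$B(Z) \cap T_\delta$ is infinite and every member of $X_\delta$ is constant on it.
	This contradicts Definition \ref{signed}(4c).
\end{proof}

Theorem \ref{main} has no analogue for club isomorphisms of trees.
By \cite[Theorem 4.1]{KRUEGER}, it is consistent that there is a Suslin tree while all normal
Aronszajn trees without Suslin subtrees are club isomorphic.
In such a model, the $2^{\omega_1}$ many incompatible lines constructed above are lexicographic
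orderings of trees which all have the same club isomorphism type.

\end{document}
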